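\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cc}{\mathcal{C}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\inl}{\mathtt{inl}}
\newcommand{\inr}{\mathtt{inr}}
\newcommand{\hd}{\mathtt{hd}}
\newcommand{\tl}{\mathtt{tl}}
\newcommand{\cons}{\mathtt{cons}}
\newcommand{\CoAlg}{\mathrm{CoAlg}}

\title{Equational Construction of Final Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Santocanale's theorem on final coalgebras, and
finite limits of coalgebras, for functors $\sum_i \Omega_i\times G_i(X)$
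with each $G_i$ a right adjoint. The final coalgebra is the object of
fixed points of one endomorphism, which exchanges two dummy symbols.
The proof does not need local Cartesian closure.
\end{abstract}

\section*{Introduction}

Santocanale \cite{santocanale} showed that a polynomial endofunctor
\begin{equation}\label{eq:poly}
  P(X)=\sum_{i=1,\dots,n}\Omega_i\times X^{A_i}
\end{equation}
has a final coalgebra in any locally Cartesian closed category with
finite disjoint coproducts and a natural number object. His main theorem,
recalled below as Theorem~\ref{thm:main}, allows arbitrary right adjoints
in place of the exponentials and yields all finite limits of coalgebras.
Our purpose is to prove both statements by a few equational computations.
The idea can be seen in the category of sets.

\begin{example}\label{ex:trees}
The final coalgebra of $P(X)=X+X^2$ is the set of infinite terms over a
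unary symbol $u$ and a binary symbol $v$. Add two dummy symbols $0$ and
$1$, and let $Z$ be the set of complete ternary trees labeled in
$\{u,v,0,1\}$. The first direction belongs to $u$, the other two to $v$.
Write $\bot$ for the tree labeled everywhere by $0$. We encode a term as
an element of $Z$ by placing $\bot$ in every unused direction.

Let $e:Z\to Z$ rewrite a tree from the root downwards, as follows.
\begin{enumerate}
\item At a node labeled $u$ or $v$, it keeps the label, continues in the
  directions of that label, and writes $\bot$ in the other directions.
\item At a node labeled by a dummy symbol, it writes \emph{the other}
  dummy symbol, with $\bot$ in all directions.
\end{enumerate}
A tree is left unchanged exactly when the second clause is never reached
and the first clause only overwrites copies of $\bot$. Thus the codes of
terms are the solutions of the equation $e(z)=z$.
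\end{example}

The general proof has two steps. We first show that an object $Z$ of
complete trees is an algebra for the functor $2+P$ in which corecursive
definitions have unique solutions. One such definition gives $e$. We then
show that the equalizer of $e$ and the identity is a final $P$-coalgebra.

The encoding of terms by complete trees is the starting point of
\cite{santocanale}, where it is traced to \cite{courcelle} among others.
Our first step uses Santocanale's completion of a coalgebra by a sink
state. The difference lies in how the codes are singled out. In
\cite{santocanale} they are described by a formula that quantifies over
all nodes of a tree. Interpreting it takes a free monad, implication of
subobjects and universal quantification, and its correctness is proved
through a reflection and a coreflection between three categories of
automata. The equation $e(z)=z$ replaces all of this. As a result we can
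drop local Cartesian closure, the left adjoints and the free algebras from
the hypotheses.

Later constructions concern polynomial functors, some of them more general
than \eqref{eq:poly}, rather than sums of arbitrary right adjoints. Van den
Berg and De Marchi \cite{bergmarchi} treat signatures with decidable
equality in a locally Cartesian closed pretopos with a natural number
object. They quantify over paths to select the coherent elements of a
prefixed point, and pass from a fixed point to a final coalgebra through
sequences of truncations. Schr\"oder \cite{schroeder} carves final
coalgebras out of a type of trees in the higher order logic of a
quasitopos. Abbott, Altenkirch and Ghani \cite{containers} build them from
sequences of well-founded trees, assuming W-types, and Ahrens, Capriotti
and Spadotti \cite{ahrens} take the limit of the terminal sequence in
homotopy type theory.

Our second step is closest to \cite{containers}. There too the final
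coalgebra is cut out by equations from an algebra with unique solutions,
and a second dummy constant serves to expose a misplaced occurrence of the
first. An equalizer of corecursively defined maps also appears in
\cite{bergmarchi}, to describe final coalgebras in slice categories.
Algebras with unique solutions are the corecursive algebras of Capretta,
Uustalu and Vene \cite{cuv}, and Levy \cite{levy} obtains a final
coalgebra as a coinductively defined part of a corecursive algebra with
injective structure map. What we add is that, once the structure map has a
retraction, exchanging two constants finds this part directly, with no
paths, truncations or intersections of subobjects.

Section~\ref{sec:prel} states the theorem and fixes the notation.
Sections~\ref{sec:sink} and~\ref{sec:equalizer} contain the two steps of
the proof. Section~\ref{sec:poly} derives the case \eqref{eq:poly} from a
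natural number object, and Section~\ref{sec:further} comments on the
hypotheses.

\section{Preliminaries}\label{sec:prel}

The statement to be proved is the following.

\begin{theorem}[Santocanale]\label{thm:main}
Suppose that $\Cc$ is locally Cartesian closed and has finite disjoint
coproducts. For $i$ in a finite set $I$, take objects $\Omega_i$ and
adjoint endofunctors $F_i\dashv G_i$ of $\Cc$, and put $F=\sum_i F_i$ and
$G=\prod_i G_i$. Suppose that there are adjoint endofunctors
$\widehat F\dashv\widetilde G$ with $\widehat F$ a free $F$-algebra functor
or, equivalently,\footnote{The equivalence is classical. Transposition
identifies $G$-coalgebras with $F$-algebras. If free $F$-algebras exist,
these are the algebras of the monad $\widehat F$ \cite{barr}. If the
functor of a monad has a right adjoint $\widetilde G$, then $\widetilde G$
is a comonad whose coalgebras are the algebras of the monad \cite{em}. All
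these identifications are over $\Cc$, so $\widetilde G$ gives the cofree
$G$-coalgebras. The converse is dual.}
$\widetilde G$ a cofree $G$-coalgebra functor. Then
\begin{equation}\label{eq:P}
  P(X)=\sum_{i\in I}\Omega_i\times G_i(X)
\end{equation}
has a final coalgebra, and the category $\CoAlg(P)$ has all finite limits.
\end{theorem}

We compose arrows from right to left. A \emph{coalgebra} for an
endofunctor $H$ is an arrow $\xi:X\to HX$, and a morphism from $\xi$ to
$\eta:Y\to HY$ is an arrow $g:X\to Y$ with $\eta\,g=Hg\,\xi$. That
$\widetilde G$ is a \emph{cofree $G$-coalgebra functor} means that, for
each object $Y$, the object $\widetilde GY$ carries a final coalgebra for
$Y\times G(-)$.

A category with finite limits and finite coproducts is \emph{lextensive} if
the sum functor $\prod_j\Cc/X_j\to\Cc/\sum_jX_j$ is an equivalence for
every finite family of objects. We use the following basic facts
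\cite{clw}. This condition holds if and only if finite coproducts are
disjoint and stable under pullback. It implies that products distribute
over finite coproducts and that every arrow into the initial object $0$ is
invertible.

From now on we assume only that
\begin{center}
\emph{$\Cc$ is lextensive and each $G_i$ preserves finite limits.}
\end{center}
This holds in the setting of Theorem~\ref{thm:main}, where pullback
functors are left adjoints and the $G_i$ are right adjoints. We write
$2=1+1$, and $\tau=[\inr,\inl]:2\to2$ for the exchange of the two summands.

\begin{lemma}\label{lem:ext}
\textup{(a)} For a finite set $K$, the sum functor $\Cc^K\to\Cc$ preserves
equalizers and pullbacks. So does $P$.
\textup{(b)} The equalizer of $\tau$ and $\id_2$ is $0$.
\end{lemma}
\begin{proof}
(a) The sum functor is the equivalence $\Cc^K\simeq\Cc/\sum_K1$ followed by
the forgetful functor of a slice, which preserves equalizers and pullbacks.
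The functors $G_i$ and $\Omega_i\times(-)$ preserve them too.

(b) Like any arrow into $2$, the equalizer has the form $E_0+E_1\to1+1$.
On each $E_k$ the two constant arrows to $2$ agree, so $E_k$ maps to $0$ by
disjointness and is therefore initial.
\end{proof}

\begin{definition}
Let $c:HZ\to Z$ be an algebra for an endofunctor $H$. A \emph{solution} in
$c$ of a coalgebra $\xi:X\to HX$ is an arrow $f:X\to Z$ such that
\[
  f=c\,Hf\,\xi .
\]
The algebra is \emph{corecursive} \cite{cuv} if every coalgebra has exactly
one solution in it. We call it \emph{split} if $d\,c=\id$ for some
$d:Z\to HZ$.
\end{definition}

The structure map of a final coalgebra is invertible, by Lambek's lemma
\cite{lambek}. Its inverse is a split corecursive algebra, since solutions
in it are just morphisms to the final coalgebra.

Finally, with $G=\prod_{i\in I}G_i$, we put
\[
  \Omega=2+\sum_{i\in I}\Omega_i,\qquad
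  Q(X)=\Omega\times G(X),\qquad
  R(X)=2+P(X).
\]

\section{Adding a Sink, a Corecursive Algebra}\label{sec:sink}

Let $J=\{0\}\cup I$ with $0\notin I$, let $\Omega_0=2$, and let $G_0$ be
the constant functor $1$. Then $G\cong\prod_{j\in J}G_j$, with projections
$\pi_j$, and distributivity lets us write
\[
  QX=\sum_{j\in J}\Omega_j\times GX,\qquad
  RX=\sum_{j\in J}\Omega_j\times G_jX .
\]
We pass from $QX$ to $RX$ by forgetting the unused directions, and back by
filling them with a given point $p:1\to X$. Precisely, let
$u^p_j:G_jX\to GX$ have the identity as its $j$-th component and
\[
  G_jX\xrightarrow{\;!\;}G_k1\xrightarrow{\;G_kp\;}G_kX
\]
as its $k$-th component for $k\neq j$; recall that $G_k1$ is terminal. Put
\[
  \delta_X=\sum_{j\in J}\Omega_j\times\pi_j:QX\to RX,\qquad
  \gamma^p=\sum_{j\in J}\Omega_j\times u^p_j:RX\to QX .
\]
We have $\pi_j\,u^p_j=\id$ and, comparing components,
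$Gf\,u^p_j=u^{fp}_j\,G_jf$ for every $f:X\to Y$. Hence
\begin{equation}\label{eq:fill}
  \delta_X\,\gamma^p=\id,\qquad Qf\,\gamma^p=\gamma^{fp}\,Rf .
\end{equation}

\begin{proposition}\label{prop:sink}
If $Q$ has a split corecursive algebra, then so does $R$.
\end{proposition}
\begin{proof}
Let $q:QZ\to Z$ be split corecursive. Choose a point $o$ of
$Q1\cong\Omega$, say the first point of $2$. It is a coalgebra
$o:1\to Q1$; let $\bot:1\to Z$ be its solution in $q$. The algebra
\[
  c=q\,\gamma^\bot:RZ\to Z
\]
is split, since both of its factors have retractions.

Given $\xi:X\to RX$, add a sink state to form the $Q$-coalgebra
\[
  \xi'=[\,Q\inl\;o,\ \gamma^{\inl}\,R\inr\;\xi\,]:1+X\to Q(1+X).
\]
For any arrow $[p,f]:1+X\to Z$, equation \eqref{eq:fill} gives
\[
  q\,Q[p,f]\,\xi'=[\,q\,Qp\;o,\ q\,\gamma^p\,Rf\,\xi\,].
\]
Thus $[p,f]$ is a solution of $\xi'$ in $q$ if and only if $p=\bot$ and
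$f=c\,Rf\,\xi$. Since $\xi'$ has exactly one solution in $q$, the coalgebra
$\xi$ has exactly one solution in $c$.
\end{proof}

\section{The Equalizer}\label{sec:equalizer}

We now define the map $e$ of Example~\ref{ex:trees}. The only property of
$P$ used in the next proof is that it preserves equalizers.

\begin{proposition}\label{prop:equalizer}
If $R=2+P$ has a split corecursive algebra, then $P$ has a final coalgebra.
\end{proposition}
\begin{proof}
Let $c:2+PZ\to Z$ be corecursive, with $d\,c=\id$. Let $e:Z\to Z$ be the
solution of the coalgebra $(\tau+\id)\,d:Z\to RZ$, so that
\begin{equation}\label{eq:e}
  e=c\,(\tau+Pe)\,d ,
\end{equation}
and let $m:M\to Z$ be the equalizer of $e$ and $\id$. We show that $M$
carries a final $P$-coalgebra.

Put $b=c\,\inr:PZ\to Z$. This $P$-algebra is corecursive, because a
solution of $\xi:X\to PX$ in $b$ is the same as a solution of $\inr\,\xi$
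in $c$. From $d\,c=\id$ and \eqref{eq:e} we get
\begin{equation}\label{eq:b}
  d\,b=\inr,\qquad e\,b=b\,Pe .
\end{equation}

\emph{The coalgebra.} By Lemma~\ref{lem:ext}, the equalizer of $\tau+Pe$
and $\id$ is the sum of $0\to2$ and $Pm$, that is, the monic arrow
\[
  \iota=\inr\,Pm:PM\to2+PZ .
\]
By \eqref{eq:e} we have $(\tau+Pe)\,d\,m=d\,e\,m=d\,m$. Hence
$d\,m=\iota\,\mu$ for a unique $\mu:M\to PM$, and
\begin{equation}\label{eq:m}
  m=e\,m=c\,(\tau+Pe)\,d\,m=c\,d\,m=b\,Pm\,\mu .
\end{equation}

\emph{Existence of morphisms.} Let $\xi:X\to PX$ be a coalgebra and let
$f=b\,Pf\,\xi$ be its solution in $b$. By \eqref{eq:b} we have
$e\,f=b\,P(e\,f)\,\xi$, so $e\,f$ is also a solution, and $e\,f=f$.
Therefore $f=m\,g$ for some $g:X\to M$. Using \eqref{eq:b} again,
\[
  \iota\,\mu\,g=d\,m\,g=d\,f=\inr\,Pf\,\xi=\iota\,Pg\,\xi .
\]
As $\iota$ is monic, $g$ is a morphism from $\xi$ to $\mu$.

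\emph{Uniqueness.} If $g'$ is any morphism from $\xi$ to $\mu$, then
\eqref{eq:m} gives
\[
  m\,g'=b\,Pm\,\mu\,g'=b\,P(m\,g')\,\xi .
\]
So $m\,g'$ is the solution $f=m\,g$, and $g'=g$ since $m$ is monic.
\end{proof}

Putting the two steps together, we obtain:

\begin{theorem}\label{thm:general}
Let $\Cc$ be lextensive and let each $G_i$ preserve finite limits. If $Q$
has a split corecursive algebra, in particular if it has a final coalgebra,
then $\CoAlg(P)$ has a terminal object and all finite limits.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:sink} and~\ref{prop:equalizer} give the terminal
object, so it remains to construct pullbacks. Given morphisms from
$(X_1,\xi_1)$ and $(X_2,\xi_2)$ to a third coalgebra, let $p_k:W\to X_k$
be the projections of their pullback in $\Cc$. By Lemma~\ref{lem:ext}, $P$
preserves this pullback, so there is a unique $\eta:W\to PW$ with
$Pp_k\,\eta=\xi_k\,p_k$ for $k=1,2$. The arrow into $W$ induced by a cone
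of coalgebra morphisms is again a morphism, because $Pp_1$ and $Pp_2$ are
jointly monic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The object $\widetilde G\Omega$ carries a final $Q$-coalgebra, so
Theorem~\ref{thm:general} applies.
\end{proof}

\section{Polynomial Functors}\label{sec:poly}

For the functor \eqref{eq:poly}, the complete trees in \cite{santocanale}
are functions on a free monoid, which is built as a partial product.
Theorem~\ref{thm:general} asks for less than a final $Q$-coalgebra, and
this spares us the free monoid. We address a node by a number $n$ and an
infinite sequence of directions, of which the first $n$ are to be followed.

\begin{lemma}\label{lem:nno}
Suppose that $\Cc$ is also Cartesian closed and has a natural number object
$\N$. If $A$ has a point, then $\Omega\times(-)^A$ has a split corecursive
algebra.
\end{lemma}
\begin{proof}
We use the simply typed $\lambda$-calculus of $\Cc$, with definition by
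cases along $\N\cong1+\N$. Let $S=A^{\N}$, and let $s_0:1\to S$ be the
constant sequence at the point of $A$. For $s:S$ and $a:A$, put
$\hd\,s=s(0)$ and $\tl\,s=\lambda n.\,s(n+1)$, and let $\cons(a,s)$ send
$0$ to $a$ and $n+1$ to $s(n)$.

Let $Z=\Omega^{\N\times S}$, and define $q:\Omega\times Z^A\to Z$ by
\[
  q(\omega,y)(0,s)=\omega,\qquad
  q(\omega,y)(n+1,s)=y(\hd\,s)(n,\tl\,s).
\]
Since $\hd\,\cons(a,s)=a$ and $\tl\,\cons(a,s)=s$, a retraction of $q$ is
\[
  z\mapsto\bigl(\,z(0,s_0),\ \lambda a.\,\lambda(n,s).\,
  z(n+1,\cons(a,s))\,\bigr).
\]
Let $\langle h,t\rangle:X\to\Omega\times X^A$ be a coalgebra. Arrows
$f:X\to Z$ correspond bijectively to arrows
$\varphi:\N\to\Omega^{X\times S}$ by $\varphi(n)(x,s)=f(x)(n,s)$, and $f$
is a solution in $q$ if and only if
\[
  \varphi(0)=\lambda(x,s).\,h(x),\qquad
  \varphi(n+1)=\lambda(x,s).\,\varphi(n)\bigl(t(x)(\hd\,s),\tl\,s\bigr).
\]
By the universal property of $\N$, there is exactly one such $\varphi$.
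\end{proof}

\begin{corollary}\label{cor:poly}
In a Cartesian closed lextensive category with a natural number object,
every functor \eqref{eq:poly} has a final coalgebra, and its category of
coalgebras has all finite limits.
\end{corollary}
\begin{proof}
Adding the summand $0\times X^1\cong0$ does not change $P$, so we may
assume that $A=\sum_iA_i$ has a point. The functors $G_i=(-)^{A_i}$
preserve limits, and $Q\cong\Omega\times(-)^A$. Apply Lemma~\ref{lem:nno}
and Theorem~\ref{thm:general}.
\end{proof}

This includes the locally Cartesian closed case stated in the Introduction.
The hypothesis is strictly weaker: the category of posets satisfies it and
is not locally Cartesian closed.

\section{Further Observations}\label{sec:further}

\subsection{The Role of Disjointness}

Section~\ref{sec:sink} needs only distributivity. Disjointness of
coproducts enters through Lemma~\ref{lem:ext}, most visibly in the fact
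that $\tau$ has no fixed points. In a Heyting algebra, regarded as a
category, $\tau$ and $e$ are identities and the equalizer removes nothing
from $Z$. Heyting algebras are also where the construction of
\cite{santocanale} is shown to fail without disjointness.

\subsection{Infinite Sums}

Santocanale remarks that his theorem extends to an infinite set $I$ when
$\Cc$ is sufficiently complete. The same holds for
Theorem~\ref{thm:general}. We used finiteness of $I$ only to form the sums
and the product $G$, to distribute products over these sums, and in the
equivalence $\Cc^I\simeq\Cc/\sum_I1$. The proof is therefore unchanged if
$\Cc$ has $I$-indexed products, and $I$-indexed coproducts that are
disjoint and stable under pullback.

\end{document}
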